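# Heavy Quark Effects in the Virtual Photon Structure Functions at NNLO for Arbitrary $P^2/m^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop matrix elements of the twist-2 quark and gluon operators in a photon of virtuality $P^2$, for a quark of mass $m$. The result holds for all moments and all values of $P^2/m^2$. From it we derive the heavy quark effects in $F_2^\gamma(x,Q^2,P^2)$ and $F_L^\gamma(x,Q^2,P^2)$ at leading twist to the next-to-next-to-leading order (NNLO) in QCD. For $P^2\ll m^2$ the logarithms of $m^2/P^2$ are resummed to the same accuracy.

## 1. Introduction

Two-photon collisions will be a major source of hadrons at any future high energy $e^+e^-$ collider, and they also provide a test of QCD. In double-tag events, a photon of large virtuality $Q^2$ probes a second photon of smaller virtuality $P^2$. The cross section is described by the structure functions $F_2^\gamma$ and $F_L^\gamma$ of this target.

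For a real target, the leading order (LO) and the next-to-leading order (NLO) were obtained by Witten and by Bardeen and Buras [1]. Uematsu and Walsh [2] showed that perturbation theory determines the structure functions completely when $\Lambda^2\ll P^2\ll Q^2$. Using the three-loop anomalous dimensions [3], Ueda, Sasaki and Uematsu [4] carried that analysis to NNLO for massless quarks.

Kitadono, Sasaki, Ueda and Uematsu [5] included a heavy quark in the same framework. Their master formula is of NLO accuracy, and they evaluated it in the limit $P^2\ll m^2$. The corresponding parton distributions were given in Ref. [6], and the logarithms of $m^2/P^2$ were resummed at LO in Ref. [7]. The restriction on $P^2$ matters in practice. The ratio $P^2/m^2$ is about 0.2 for charm at PLUTO and for bottom at L3, and about 2 for charm at L3 [8].

The next order requires two-loop matrix elements that depend on both $m$ and $P^2$. The one-loop box diagram is known with both scales [9]. At two loops, the matrix elements are known for $m=0$ [4,10] and for $P^2=0$ [11,12], and the on-shell partonic ones have now reached three loops [13]. The $O(\alpha\alpha_s)$ heavy quark structure functions of Ref. [14] also refer to a real target. To our knowledge the two-scale problem has not been solved.

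In this paper we solve it and obtain the NNLO master formula without any hierarchy between $P^2$ and $m^2$. As in Ref. [5], we assume $\Lambda^2\ll P^2$ and neglect powers of $P^2/Q^2$ and $m^2/Q^2$.

Section 2 presents the matrix elements and the master formula. In Section 3 we examine sum rules and limiting cases, and Section 4 gives the conclusions. The loop integrals are evaluated in Appendix A and the diagrams in Appendix B.

## 2. Heavy quark effects to NNLO

### 2.1 Evolution equation and operator mixing

Let $\mathbf q=(q_1,\dots,q_{n_f},G)$ be the row vector of the $n$-th moments of the parton distributions. Here $n$ is even and $q_j$ includes the antiquark. The target polarizations are averaged with $-g^{\mu\nu}/2$, as in Ref. [4]. With $a=\alpha_s/4\pi$, the operator product expansion in the $\overline{\rm MS}$ scheme gives

$$
M_k^\gamma\equiv\int_0^1dx\,x^{n-2}F_k^\gamma=\mathbf q(Q^2)\cdot\mathbf C_{k,n}+C^\gamma_{k,n}\quad(k=2,L),
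\qquad
\frac{d\mathbf q}{d\ln\mu^2}=\mathbf k_n-\frac12\mathbf q\,\hat\gamma_n. \tag{2.1}
$$

We expand $\hat\gamma_n=a\hat\gamma_n^{(0)}+a^2\hat\gamma_n^{(1)}+\cdots$ and $\mathbf C_{k,n}=\mathbf C^{(0)}_{k,n}+a\mathbf C^{(1)}_{k,n}+\cdots$. The vector $\mathbf k_n$ describes the mixing with the photon operator. At leading twist the anomalous dimensions and coefficient functions are those of the massless theory [11,15], which are collected in Ref. [4]. The masses enter only through the initial condition,

$$
\mathbf q(\mu^2)=\frac{\alpha}{4\pi}\sum_j3e_j^2\left[\mathbf A_j^{(1)}+a\mathbf A_j^{(2)}+O(a^2)\right],
$$
$$
\mathbf A_j^{(1)}=2q_n^{(1)}\mathbf e_j,\qquad
\mathbf A_j^{(2)}=C_F\left(2q_n^{(2)}\mathbf e_j+g_n^{(2)}\mathbf e_G\right). \tag{2.2}
$$

Here $\mathbf e_j$ and $\mathbf e_G$ are unit vectors, and the coefficients are evaluated with the mass of flavor $j$. The flavors add because diagrams with two quark loops vanish by color at this order.

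### 2.2 The photon matrix elements

We write $m$ for the running mass $\bar m(\mu)$ and measure $m^2$ and $P^2$ in units of $\mu^2$. With $\bar x=1-x$, and similarly for other fractions, define

$$
b=2m^2-P^2,\quad s=2m^2+P^2,\quad E_x=m^2+x\bar xP^2,\quad t=E_x/\bar x,
$$
$$
\omega=x^2+\bar x^2,\quad \kappa=x\bar y+y\bar x,\quad \xi=|x-y|. \tag{2.3}
$$

We need the functions

$$
L_x=\ln E_x,\quad \bar L=\int_0^1dy\,L_y,\quad
\chi=\ln\frac{z\bar z}{\bar x},\quad \ell=-\ln\left[\bar z(\bar zm^2+zt)\right],
$$
$$
I=\frac{z}{\bar zm^2}\ln\left(1+\frac{\bar zm^2}{zt}\right),\qquad
\Phi=\frac{L_x^2}{2}+\chi L_x+\frac{\chi^2}{4}+\frac{\zeta_2}{2}+{\rm Li}_2\left(-\frac{\bar zm^2}{zt}\right), \tag{2.4}
$$

and

$$
K=\frac1{x-y}\int_x^y\frac{dv}{E_v}\ln\frac{|v-x|\,R(x,v)}{v\bar vE_x}, \tag{2.5}
$$
$$
K_1=\frac{(\partial_{P^2}-y\,\partial_{m_1^2})K}{y-x},\qquad
K_5=\frac{(\partial_{P^2}-xy\,\partial_{m_1^2}-\bar x\bar y\,\partial_{m_2^2})K}{\xi^2}. \tag{2.6}
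$$

In Eqs. (2.5) and (2.6) we use two auxiliary masses, which are set equal to $m$ after differentiation:

$$
E_v=\bar vm_1^2+vm_2^2+v\bar vP^2,\qquad
R(x,v)=R(v,x)=\bar vm_1^2+xm_2^2+x\bar vP^2\quad(x<v).
$$

Since $E_v$ is quadratic and $R$ is linear in $v$, $K$ is a combination of dilogarithms.

Put $f(x)=x^{n-1}$, $f[x,y]=(f(x)-f(y))/(x-y)$, and

$$
f_1=f(x)+f(\bar x),\qquad f_2=f(zx)-f(x),\qquad f_3=f(zx)+f(1-zx)-f_1.
$$

The one-loop coefficient is

$$
q_n^{(1)}=\int_0^1dx\,f(x)\,q^{(1)}(x),\qquad q^{(1)}(x)=-2\omega L_x+\frac{2xb}{t}-4x\bar x. \tag{2.7}
$$

Our main result is the pair of two-loop coefficients

$$
q_n^{(2)}=\int dx\,dz\,(f_1Z_1+f_2Z_2+f_3Z_3)+\int dx\,dy\,\big(f(x)Z_4+f[x,y]Z_5\big), \tag{2.8}
$$
$$
g_n^{(2)}=2\int dx\,dz\,f(x\bar z)Z_2+\int dx\,dy\,\frac{f(\xi)}{\xi}Z_6. \tag{2.9}
$$

All variables run from 0 to 1, and

$$
\begin{aligned}
Z_1={}&4(2\bar x+2x^2\bar z-\omega z)\Phi+8\omega(2-z)m^2I+2L_x-4xz\ell+(3x-1)\chi-\tfrac12\\
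&-\frac{4m^2}{t}\Big(\omega-x+\frac{xb}{t}\Big)\big[(4-2z)\ell-1\big]\\
&+\frac{2x}{t}\Big[s-2m^2\ln m^2+(4m^2-3P^2)\bar L+2(2m^2-2P^2-zb)\ell\Big],\\[4pt]
Z_2={}&-4(1+z-2xz)\Phi+8\big[(1+x-z\bar x)m^2-xzP^2\big]I-2\bar z\,q^{(1)}(x)\\
&+\frac{4xb}{\bar zt}\big[(1+z^2)\ell-2z\big]-4(\bar z-z\bar x)\ell+2(z\bar x-2x)\chi+2(\bar x\bar z-z)+\frac{8x\bar xz}{\bar z},\\[4pt]
Z_3={}&\frac4{\bar z}(1-2x\bar xz+x^2\bar z^2)\Phi+\frac{2x}{\bar z}(\bar z+2\bar xz)\chi,\\[4pt]
Z_4={}&4(\kappa s-\xi^2P^2)K-4(1+x-y)(2P^2K+L_xL_y)-8xsbK_1,\\[4pt]
Z_5={}&2(\kappa b+\xi^2P^2)K-2(1-\kappa)L_xL_y,\\[4pt]
Z_6={}&-4(\kappa b-\xi^2P^2)K-4\xi^2sbK_5+4(1-\kappa+\xi^2)L_xL_y.
\end{aligned} \tag{2.10}
$$

The derivation is given in the Appendices. The poles at $z=1$ are cancelled by the zeros of $f_2$, $f_3$ and $f(x\bar z)$. The formulas also hold at $P^2=0$ and at $m=0$, where $I=1/t$. Replacing $f$ by a delta function gives the distributions in $x$ space as one-dimensional integrals of logarithms and dilogarithms.

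### 2.3 Master formula for the moments

Following Ref. [5], we write $M_k^\gamma=M_k^\gamma|_{\rm massless}+\Delta M_k^\gamma$. Define

$$
\Delta\mathbf A^{(l)}=\sum_H3e_H^2\left[\mathbf A_H^{(l)}(m_H)-\mathbf A_H^{(l)}(0)\right]_{\mu^2=P^2}, \tag{2.11}
$$

where the sum runs over any number of heavy flavors. Because $\mathbf k_n$ does not depend on the masses, the difference $\Delta\mathbf q$ from the massless solution obeys the homogeneous equation. With $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\cdots$, this reads

$$
\frac{d\Delta\mathbf q}{da}=\Delta\mathbf q\left[\frac{\hat\gamma_n^{(0)}}{2\beta_0a}+\hat R_n+O(a)\right],\qquad
\hat R_n=\frac{\hat\gamma_n^{(1)}}{2\beta_0}-\frac{\beta_1\hat\gamma_n^{(0)}}{2\beta_0^2}. \tag{2.12}
$$

We use the spectral decomposition $\hat\gamma_n^{(0)}=\sum_i\lambda_i^nP_i^n$, with $i=\pm,NS$. Put $d_i=\lambda_i^n/2\beta_0$, $a_P=a(P^2)$, $a_Q=a(Q^2)$ and $r=a_Q/a_P$. The solution to first order in $\hat R_n$ involves

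$$
\int_{a_P}^{a_Q}da\,\Big(\frac a{a_P}\Big)^{d_i}\Big(\frac{a_Q}a\Big)^{d_j}=\frac{a_Qr^{d_i}-a_Pr^{d_j}}{1+d_i-d_j}.
$$

Multiplying by the coefficient functions, we obtain the master formula

$$
\begin{aligned}
\Delta M_2^\gamma=\frac{\alpha}{4\pi}\Big\{&\sum_ir^{d_i}\Big[\Delta\mathbf A^{(1)}P_i^n\big(\mathbf C^{(0)}_{2,n}+a_Q\mathbf C^{(1)}_{2,n}\big)+a_P\,\Delta\mathbf A^{(2)}P_i^n\mathbf C^{(0)}_{2,n}\Big]\\
&+\sum_{i,j}\frac{a_Qr^{d_i}-a_Pr^{d_j}}{1+d_i-d_j}\,\Delta\mathbf A^{(1)}P_i^n\hat R_nP_j^n\mathbf C^{(0)}_{2,n}+O(a^2)\Big\}.
\end{aligned} \tag{2.13}
$$

Replacing $(\mathbf C^{(0)}_{2,n},\mathbf C^{(1)}_{2,n})$ by $a_Q(\mathbf C^{(1)}_{L,n},\mathbf C^{(2)}_{L,n})$ gives $\Delta M_L^\gamma$ through order $\alpha\alpha_s^2$. Together with the massless results [4], this determines $F_{\rm eff}^\gamma=F_2^\gamma+\frac32F_L^\gamma$ through order $\alpha\alpha_s$.

Equation (2.13) contains no large mass logarithm when $P^2\gtrsim m^2$. For smaller $P^2$ we impose the initial condition at the pole mass $\mu=M$ instead. Consider one heavy flavor, and split $\mathbf q(M^2)$ according to the quark that couples to the target.

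The part proportional to $e_H^2$ is given by Eq. (2.2), and it is regular as $P^2\to0$. In the other part the heavy quark first appears at order $\alpha a^2$. There we can use the heavy flavor matching relation of Ref. [11]. At $\mu=M$ it multiplies the $(n_f-1)$-flavor distributions by $1+a^2\hat T_n+O(a^3)$, where $\hat T_n$ is the matrix of on-shell two-loop massive matrix elements. The mixing with the photon operator and the powers of $P^2/m^2$ omitted by this relation start at order $\alpha a^2$, with no logarithmic enhancement. Hence

$$
\mathbf q(M^2)=\mathbf q^{[n_f-1]}(M^2)\,(1+a^2\hat T_n)+\frac{\alpha}{4\pi}3e_H^2\left[\mathbf A_H^{(1)}+a\mathbf A_H^{(2)}\right]_{\mu=M}+O(\alpha a^2). \tag{2.14}
$$

Here $\mathbf q^{[n_f-1]}$ is the massless NNLO solution [4] with $n_f-1$ flavors. Let $U$ be the three-loop evolution operator of the homogeneous part of Eq. (2.1). Then

$$
M_k^\gamma=\Big[\mathbf q(M^2)\,U(M^2,Q^2)+\int_{M^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\mathbf k_n\,U(\mu^2,Q^2)\Big]\cdot\mathbf C_{k,n}+C^\gamma_{k,n}. \tag{2.15}
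$$

This sums the powers of $a\ln(m^2/P^2)$ in the terms of order $\alpha/a$, $\alpha$ and $\alpha a$. For $P^2\sim m^2$ the $\hat T_n$ term is of order $\alpha a^2$, and Eq. (2.14) reduces to Eq. (2.2). Equations (2.13) and (2.15) therefore agree in their common range and together cover all $P^2/m^2$.

## 3. Sum rules and limiting cases

We first recover the NLO result. For $P^2\ll m^2$ and $\mu^2=P^2$, Eq. (2.7) gives

$$
q_n^{(1)}(m)-q_n^{(1)}(0)\to2\Big[\frac1n-\frac1{n^2}+\frac4{(n+1)^2}-\frac4{(n+2)^2}-\frac{n^2+n+2}{n(n+1)(n+2)}\Big(\ln\frac{m^2}{P^2}+\sum_{j=1}^n\frac1j\Big)\Big].
$$

This is $\Delta\tilde A^\psi_{nG}/n_f$ of Ref. [5].

At two loops there are two exact constraints. Odd $n$ will denote moments of the $x$-space distributions. For $f=1$, the operator insertions add up to a derivative of the vacuum polarization with respect to the target momentum. The diagrams with a photon on the operator give the vacuum polarization itself. Momentum conservation relates the second moments to the same function, as is known for the real photon [16]. Write $\Pi=\Pi^{(1)}+aC_F\Pi^{(2)}$, normalized by $\Pi^{(1)}=-2\int dx\,x\bar xL_x$. The constraints are

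$$
2q_2^{(2)}+g_2^{(2)}=q_1^{(2)}=4\Pi^{(2)}+6P^2\frac{d\Pi^{(2)}}{dP^2}. \tag{3.1}
$$

Our result satisfies the first equality for every $P^2/m^2$. To see this, take $f=2x-1$ in Eq. (2.8) and add Eq. (2.9) with $n=2$. The $(x,z)$ integrals cancel, because $f_1=f_3=0$ and $f_2=-2x\bar z$. The terms with $K$ and $L_xL_y$ cancel after symmetrization under $x\leftrightarrow y$ and $(x,y)\to(\bar x,\bar y)$. There remains

$$
-4sb\int dx\,dy\,\big[2x(2x-1)K_1+\xi^2K_5\big].
$$

This vanishes by the last identity of Eq. (A.7), multiplied by $2x-1$.

To test the second equality we evaluate the integrals in the two limits. In the first two rows below, $\mu=m$, $\rho=P^2/m^2$, and $O(\rho^2)$ is dropped. In the last two rows, $m=0$ and $\mu^2=P^2$.

| | $(x,z)$ integral | $(x,y)$ integral | Sum |
|---|---|---|---|
| $q_1^{(2)}$, small $\rho$ | $\frac{101}{27}+\frac65\rho$ | $\frac{16}{27}-\frac{2426}{405}\rho$ | $\frac{13}3-\frac{388}{81}\rho$ |
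| $g_2^{(2)}$, small $\rho$ | $\frac{151}{81}+\frac{31}{135}\rho$ | $-\frac{32}9+\frac{1072}{405}\rho$ | $-\frac{137}{81}+\frac{233}{81}\rho$ |
| $q_1^{(2)}$, $m=0$ | $29$ | $-\frac{50}3-16\zeta_3$ | $\frac{37}3-16\zeta_3$ |
| $g_2^{(2)}$, $m=0$ | $-\frac{1687}{81}$ | $\frac{230}9$ | $\frac{383}{81}$ |

The known vacuum polarization [17] is $\Pi^{(2)}=\frac{13}{12}-\frac{194}{405}\rho+\cdots$ in the first limit and $\frac{55}{12}-4\zeta_3-\ln(P^2/\mu^2)$ in the second. Inserted in Eq. (3.1), these reproduce the first and third rows, including the term linear in $\rho$.

At $P^2=0$, $2q_n^{(2)}$ and $g_n^{(2)}$ must equal the coefficients of $C_FT_F$ in the on-shell matrix elements $A^{(2)}_{Qg}$ and $A^{(2)}_{gg,Q}$ [11,12], with the $\delta(1-x)$ term of the latter omitted. Conversion to the pole mass adds $32\int dx\,f\omega$ to $2q_n^{(2)}$. We then find

$$
2q_1^{(2)}=30,\quad 2q_2^{(2)}=\tfrac{1352}{81},\quad 2q_3^{(2)}\simeq10.8708,\quad g_2^{(2)}=-\tfrac{137}{81},\quad g_4^{(2)}\simeq0.11678.
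$$

All five values agree with those references, the last two to the digits shown. None of these known results was used in the derivation.

The table also gives the first $P^2$ corrections to the separate quark and gluon momenta. For the running mass at $\mu=m$,

$$
2q_2^{(2)}=\frac{488}{81}-\frac{23}{3}\rho+O(\rho^2),\qquad g_2^{(2)}=-\frac{137}{81}+\frac{233}{81}\rho+O(\rho^2). \tag{3.2}
$$

At $\rho=0.2$ the linear terms are already about one quarter and one third of the respective constants.

## 4. Conclusions

We have obtained the two-loop photon matrix elements of the twist-2 operators with their exact dependence on $P^2/m^2$. They give the heavy quark effects in $F_2^\gamma$ through order $\alpha\alpha_s$ and in $F_L^\gamma$ through order $\alpha\alpha_s^2$. This raises the accuracy of Refs. [5–7] to NNLO and removes the condition $P^2\ll m^2$.

The analysis is of leading twist, so it does not describe the pair production threshold, where powers of $m^2/Q^2$ are essential. We have not made a numerical comparison with data. Double-tag measurements with $P^2\sim m_c^2\ll Q^2$, such as that of L3, are the natural application.

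## Appendix A. Scalar integrals

We work in $d=4-2\epsilon$ dimensions with $\sigma=1-\epsilon$. In the Appendices $b$ stands for $2m^2-\sigma P^2$. The measure is $\int_k=\Gamma(1+\epsilon)^{-1}\int d^dk/(i\pi^{d/2})$, for which minimal subtraction gives the $\overline{\rm MS}$ scheme. Let $p$ be the target momentum and $\eta$ a null vector with $\eta\cdot p=1$. Set

$$
(k_1,k_2,k_3,k_4)=(k,\,k-p,\,l,\,l-p),\qquad D_i=m^2-k_i^2,\qquad D_5=-(k-l)^2.
$$

As in the massless calculations of Ref. [18], we integrate at fixed $x=\eta\cdot k$ and $y=\eta\cdot l$. We denote the resulting density of $\prod_iD_i^{-\nu_i}$ by $J_{\nu_1\dots\nu_5}(x,y)$. The exchange $k\leftrightarrow l$ and the reflection $(k,l)\to(p-k,p-l)$ relate densities with permuted indices.

The one-loop densities of $1/(D_1D_2)$ and $x/(D_1^2D_2)$ are

$$
B_x=E_x^{-\epsilon}/\epsilon,\qquad \dot B_x=x\bar xE_x^{-1-\epsilon}. \tag{A.1}
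$$

More generally, taking the residue at $D_2=0$ sets $D_1=u\equiv(k_\perp^2+E_x)/\bar x$. The density of $F(D_1)/D_2$ is therefore

$$
\langle F\rangle=\frac{\bar x^{-\epsilon}}{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}\int_t^\infty du\,(u-t)^{-\epsilon}F(u). \tag{A.2}
$$

It obeys $\partial_{P^2}\langle F\rangle=x\langle F'\rangle$. An extra factor $1/D_2$ acts as $-\bar x^{-1}\partial_{P^2}$.

If $D_4$ is absent, one Feynman parameter $z$ performs the $l$ integration and fixes $y=zx$. The densities in $z$ of $1/(D_3D_5)$, $z/(D_3^2D_5)$ and $\bar z/(D_3D_5^2)$ are $\phi$, $\dot\phi$ and $\dot\phi$, where

$$
\phi=\frac1\epsilon\left[\bar z(\bar zm^2+zu)\right]^{-\epsilon},\qquad \dot\phi=-\partial\phi/\partial u. \tag{A.3}
$$

Up to $O(\epsilon)$ we have

$$
\begin{aligned}
&\langle\phi/u\rangle=\frac{B_x}\epsilon-\frac1{2\epsilon^2}-\frac\chi{2\epsilon}+\Phi,
&&\langle\dot\phi\rangle=\frac1{2\epsilon}+\frac\chi2+\ell,\\
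&x\langle\phi/u^2\rangle=\frac{\dot B_x}\epsilon+x\Big(\frac\ell t-I\Big),
&&\langle\dot\phi/u\rangle=I,\\
&B_xB_y=\frac{B_x+B_y}\epsilon-\frac1{\epsilon^2}+L_xL_y,
&&\bar zm^2\langle\dot\phi/u^2\rangle=z\Big(\frac1t-I\Big).
\end{aligned} \tag{A.4}
$$

For the first formula, split off $(z\bar zu)^{-\epsilon}/\epsilon$ from $\phi$ and use

$$
\langle u^{-1-\epsilon}\rangle=\bar x^\epsilon E_x^{-2\epsilon}\,\Gamma(2\epsilon)/\Gamma(1+\epsilon)^2.
$$

The remainder converges and gives the dilogarithm. The same Beta integral with a shifted $u$ gives $\langle\dot\phi\rangle$. The other $u$ integrals converge at $\epsilon=0$ once the pole of $\phi$ is separated.

It remains to find $K=J_{11111}$ and the densities $K_i$ in which $D_i$ is squared. Choose Schwinger parameters proportional to $(\bar v_1\bar\tau,\,v_1\bar\tau,\,\bar v_2\tau,\,v_2\tau,\,\tau\bar\tau\theta/\bar\theta)$. For any weight $F(x,y)$ this gives, at $d=4$,

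$$
\int dx\,dy\,F\,(K,K_1,K_5)=\int_0^1dv_1dv_2\,d\tau\,d\theta\,F\,\Big(\frac1\Omega,\ \frac{\bar v_1\bar\tau}{\Omega^2},\ \frac{\theta\tau\bar\tau}{\bar\theta\,\Omega^2}\Big), \tag{A.5}
$$

where

$$
x=v_1+\theta\tau(v_2-v_1),\quad y=v_2+\theta\bar\tau(v_1-v_2),\quad
\Omega=\bar\tau E_{v_1}+\tau E_{v_2}+\theta\tau\bar\tau(v_1-v_2)^2P^2.
$$

Thus $K$, $xK_1$ and $\xi^2K_5$ are integrable, and their coefficients are needed only at $\epsilon=0$. Equation (A.5) also reduces the $(x,y)$ integrals of Section 3 at small $\rho$ to integrals of polynomials.

Now give lines 1 and 3 the mass $m_1$, and lines 2 and 4 the mass $m_2$. We apply the triangle rule [19], that is, we integrate $\partial_l\cdot(l-k)$ by parts. It uses

$$
(l-k)\cdot\partial_lD_3=D_3-D_1+D_5,\qquad (l-k)\cdot\partial_lD_4=D_4-D_2+D_5.
$$

The derivative also acts on $\delta(y-\eta\cdot l)$, so at $d=4$ we obtain a differential equation:

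$$
\partial_y\big[(x-y)K\big]=J_{11210}+J_{11120}-J_{01211}-J_{10121}=\frac1{E_y}\ln\frac{\xi R(x,y)}{y\bar yE_x}. \tag{A.6}
$$

To verify the last step, note that the first two terms sum to $B_xE_y^{-1-\epsilon}$. For $y>x$ the third vanishes, and Eqs. (A.2) and (A.3) give

$$
J_{10121}=\frac{E_y^{-1-\epsilon}}\epsilon-\frac1{E_y}\ln\frac{\xi R}{y\bar y}.
$$

Reflection gives the case $y<x$. Integrability of $K$ requires $(x-y)K$ to vanish at $y=x$, and this proves Eq. (2.5).

Differentiation with respect to the masses gives $K_1+K_3=-\partial_{m_1^2}K$ and $K_2+K_4=-\partial_{m_2^2}K$. Shifts of $p$, $k$ and $l$ along $\eta$ leave $x$ and $y$ unchanged, and they give

$$
xK_1+yK_3=\bar xK_2+\bar yK_4=-\partial_{P^2}K,\qquad xK_1-\bar xK_2+(x-y)K_5=0. \tag{A.7}
$$

Solving these linear relations proves Eq. (2.6).

## Appendix B. Derivation of the two-loop matrix elements

### B.1 Feynman rules

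We use the Feynman gauge and remove the couplings and color factors displayed in Eq. (2.2). Let $N_i=m+\not k_i$, $S_i=N_i/D_i$ and ${\rm T}=\frac14{\rm tr}$. The target photons supply $\gamma^\mu\cdots\gamma_\mu$, and a gluon supplies $-\gamma^\nu\cdots\gamma_\nu/D_5$.

The operator $\bar\psi\not\eta\,f(i\eta\cdot D)\psi$ has the vertex $\not\eta f(x)$. Attaching a gluon to it replaces $f(x)$ by $f[x,y]$. Attaching a photon gives the difference of the weights on the quark and antiquark lines, of which we keep the quark term. In either case the matrix contracted with the attached field becomes $\not\eta$. Attaching both photons, or both ends of the gluon, gives $\eta^2=0$.

Several terms can be dropped. Those whose denominators do not involve $p$ after a shift of the loop momenta either have a vanishing weight or are removed by $\partial_{P^2}$. Scaleless integrals also vanish.

Put $h=xb+\sigma u$. The one-loop traces are

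$$
{\rm T}[\gamma_\mu S_1\not\eta S_1\gamma^\mu S_2]\to\frac{2h}{D_1^2D_2},\qquad
2{\rm T}[\not\eta S_1\not\eta S_2]=-\frac{4x\bar x}{D_1D_2}.
$$

The bare one-loop density is therefore

$$
\hat q^{(1)}=2(\sigma-2x\bar x)B_x+2b\dot B_x. \tag{B.1}
$$

With our polarization average, the tree-level matrix element of the photon operator is $\sigma$. We must therefore divide by $\sigma$ before removing poles. This gives Eq. (2.7).

### B.2 Two-loop diagrams

*(a) Self-energies.* Including the mass counterterm, the self-energy is $-\int dz\,[m\Sigma_m+(m-\not k)\Sigma_v]$, with

$$
\Sigma_v=2\sigma z\phi,\qquad \Sigma_m=(d-2\sigma z)\phi-3/\epsilon.
$$

Under the $z$ integral $\Sigma_m$ is finite, and it equals $(4-2z)\ell-1$ with $t$ replaced by $u$.

For gluon exchange across the operator, write the weight as $f(y)=f(x)+f_2$, and include the first term here. Since $S\not\eta S=\eta\cdot\partial_kS$, an operator without an attached photon then acts as $\eta\cdot\partial_p=-2\partial_{P^2}$. The contribution is $\int dx\,dz\,f_1\hat Z_a$, where

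$$
\hat Z_a=2\partial_{P^2}\Big\langle\frac{2m^2(b-u)\Sigma_m}{u^2}+\frac{(b+\sigma u)\Sigma_v}{u}\Big\rangle+4x\bar x\Big\langle\frac{2m^2\Sigma_m}{u^2}+\frac{\Sigma_v}u\Big\rangle. \tag{B.2}
$$

The last term comes from the diagrams with a photon on the operator.

*(b) The rest of the operator vertex correction.* Let $W={\rm T}[\gamma_\mu N_1\gamma^\nu N_3\gamma_\nu N_1\gamma^\mu N_2]$. The azimuthal average replaces $l$ by $zk+\eta\,(k\cdot l-zk^2)/x$. It gives $xW=2\sigma h(D_3-D_5)+2w$, with

$$
w=\sigma^2(\bar z-z\bar x)u^2-\big[x\bar zP^2+2(x+\bar z)m^2\big]u+2xm^2b.
$$

We have omitted $O(\epsilon)$ in the term linear in $u$, which multiplies a convergent integral. Replacing $N_3$ by $\not\eta$ in $W$ gives $-4\sigma h$. The two diagrams with a gluon running from the operator to an adjacent line add $8zhf_2/(\bar zD_1^2D_2D_3D_5)$. The sum is $\int dx\,dz\,f_2\hat Z_b$, where

$$
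\hat Z_b=4\big\langle(\mathcal Ph\phi-w\dot\phi)/u^2\big\rangle,\qquad \mathcal P=\sigma\bar z+2z/\bar z. \tag{B.3}
$$

*(c) The remaining diagrams.* These are the corrections to either photon vertex, a gluon from the operator to the opposite line, gluon exchange with a photon on the operator, and both fields on the operator. In that order they give

$$
\int_{k,l}\frac{-2f(x)(V_\eta+2xV/D_1)-f[x,y]X-2f(x)Y+8x\bar xf[x,y](yD_4-\bar yD_3)}{D_1D_2D_3D_4D_5}. \tag{B.4}
$$

With $D_>=\bar yD_1+xD_4$ and $D_<=yD_2+\bar xD_3$, the traces are

$$
\begin{aligned}
V={}&{\rm T}[\gamma_\mu N_1\gamma^\nu N_3\gamma^\mu N_4\gamma_\nu N_2]\\
={}&2sb+2(\sigma P^2-m^2)(D_1+D_2+D_3+D_4)+\big[4\epsilon m^2-2\sigma(2+\epsilon)P^2\big]D_5\\
&-2\sigma(D_2+D_3-D_5)(D_1+D_4-D_5)+2\epsilon\sigma(D_1D_4+D_2D_3),\\[3pt]
V_\eta={}&V|_{N_1\to\not\eta}=4(\sigma x-\epsilon\bar y)m^2+2\sigma(2+\epsilon)\bar y(P^2+D_5-D_1-D_4)\\
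&+2\epsilon\sigma\big[y(D_5-D_2-D_4)-\bar x(P^2-D_3-D_4)\big],\\[3pt]
X={}&{\rm T}[\gamma_\mu N_1\not\eta N_3\gamma^\mu N_4\not\eta N_2]\\
={}&-2\big[\kappa b+\xi^2P^2+(\kappa-\sigma)D_5+\sigma(D_>+D_<)-(x-y)(D_>-D_<)\big],\\[3pt]
Y={}&{\rm T}[\not\eta N_1\gamma^\nu N_3\not\eta N_4\gamma_\nu N_2]\\
={}&-2\big[\kappa s-\sigma\xi^2P^2+(1-\sigma\kappa)D_5-(D_>+D_<)+\sigma(x-y)(D_>-D_<)\big].
\end{aligned} \tag{B.5}
$$

Terms that keep all five denominators give exactly the $K$ and $K_1$ terms of $Z_4$ and $Z_5$. Terms that lose a quark line are brought to the form (A.3) by the two symmetries. Terms that lose the gluon line factorize. In these, a numerator $D_5$ can be replaced by $D_>+D_<-2m^2-\kappa P^2$, because the difference $2(k-xp)\cdot(l-yp)$ averages to zero.

Apart from the five-denominator terms, Eq. (B.4) becomes

$$
\begin{aligned}
&\int dx\,dz\,\Big\{\hat c\,\langle\phi/u\rangle+8x(m^2-P^2)\Big(\frac\ell tf_1+If_2\Big)-4xf(zx)\Big\}+\int dx\,dy\,\hat e\,B_xB_y\\
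&+\int dx\,f(x)\dot B_x\Big[\frac{4b}\epsilon+8P^2-8m^2\ln m^2+4(4m^2-3P^2)\bar L\Big],
\end{aligned} \tag{B.6}
$$

where $\hat c=\hat c_1f_1+\hat c_2f_2+\hat c_3f_3$ and

$$
\begin{aligned}
\hat c_1&=8\big[\sigma(1+x^2\bar z)-x\big],\qquad \hat c_2=8\big[x-\sigma(1/\bar z+x\bar z)\big],\\
\hat c_3&=4\big[(\sigma-2x\bar xz)/\bar z+\sigma x^2\bar z-\epsilon(1+\epsilon)x\big],\\
\hat e&=2(\kappa-\sigma)f[x,y]+4\big[1-\sigma(2+\epsilon+x-y)\big]f(x).
\end{aligned} \tag{B.7}
$$

The term $-4xf(zx)$ comes from $\epsilon J_{20011}$. The second line of Eq. (B.6) collects the poles of $J_{21101}$ and $J_{21011}$, the product $J_{21110}$, and the terms with the tadpole $-m^{2\sigma}/(\epsilon\sigma)$.

*(d) The gluon operator.* Its insertion replaces $g^{\nu\nu'}/D_5$ by

$$
2\xi f(\xi)\Big[\frac{g^{\nu\nu'}}{D_5^2}-\frac{\eta^\nu\eta^{\nu'}}{\xi^2D_5}\Big].
$$

Terms proportional to the gluon momentum cancel by the Ward identity of the quark loop. The two self-energy diagrams involve the traces of (b) and give $2f(x\bar z)\hat Z_b$. The exchange diagram has the numerator $2f(\xi)(X/\xi-\xi V/D_5)$. Its five-denominator terms are the $K$ and $K_5$ terms of $Z_6$. The rest of the gluon matrix element is

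$$
2\int dx\,dz\,f(x\bar z)\Big\{\hat Z_b+\hat c_2\langle\phi/u\rangle+8x(m^2-P^2)I-2x\Big\}
+4\int dx\,dy\,\frac{f(\xi)}\xi(\sigma-\kappa+\sigma\xi^2)B_xB_y. \tag{B.8}
$$

### B.3 Renormalization

We insert Eq. (A.4) into Eqs. (B.2), (B.3) and (B.6). The coefficient of $f_1$ may be averaged over $z$ and over $x\leftrightarrow\bar x$. By the two symmetries, $\int dx\,dy\,\hat e\,(B_x+B_y)$ equals

$$
4\int dx\,dz\,xB_x\Big\{\Big(\frac{\kappa-\sigma}\xi-\sigma\xi\Big)(f_3-2f_2)+\big[1-\sigma(2+\epsilon)\big](2f_1+f_3)\Big\}_{y=zx}.
$$

Its $f_3$ term cancels that of $\hat c$. All terms containing $B_x/\epsilon$ or $\dot B_x/\epsilon$ then add up to

$$
\int dx\,dz\,\Big\{\frac{2\mathcal P}\epsilon\,\hat q^{(1)}f_2+2(b\dot B_x-\sigma B_x)f_1\Big\}. \tag{B.9}
$$

The operator counterterm subtracts the first term with $\mathcal P$ replaced by $(1+z^2)/\bar z$, and leaves $-2\bar z\hat q^{(1)}f_2$. Thus every pole that depends on $m$ or $P^2$ cancels, for all $n$. The remaining poles are removed by the photon operator, so we divide by $\sigma$ and take the finite part.

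Besides Eq. (B.9), three sources of poles affect this finite part.

First, the total coefficient of $\langle\phi/u\rangle$ is $c=\hat c-4\sigma(\sigma-2x\bar x)zf_1+4\sigma\mathcal Pf_2$. Expanding $c/\sigma=\sum_j\epsilon^jc^{(j)}$, we find

$$
c^{(2)}=8x\big[f_2-f_1-(1+\bar xz/\bar z)f_3\big],\qquad c^{(1)}=c^{(2)}+4(zf_1-\bar zf_2+xf_3).
$$

The contribution is $c^{(0)}\Phi-\frac12c^{(1)}\chi-\frac12c^{(2)}$.

Second, the terms with $\langle\dot\phi\rangle$ contribute

$$
-2(2\ell+\chi-1)\big[xzf_1+(\bar z-z\bar x)f_2\big].
$$

Third, the term $-1/\epsilon^2$ in $B_xB_y$ contributes $4x(1+2\bar xz/\bar z)f_2-2f_1$ to the $(x,z)$ integrand.

In all other terms we set $\epsilon=0$. Under $\int dx\,dz$, the combinations $xf_3$ and $x\bar xzf_3/\bar z$ vanish by the symmetry $(x,y)\to(\bar y,\bar x)$, and $4xf(zx)$ is equivalent to $f_1+2xf_2$. Collecting terms gives Eq. (2.8) with the functions (2.10).

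For Eq. (B.8) the same steps apply with $f_1,f_3\to0$ and $f_2\to2f(x\bar z)$. They give Eq. (2.9).
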